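\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\begin{center}
{\Large \bf Black Holes as Cipher Wheels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct an exactly solvable, unitary toy model of black hole evaporation in which every state of definite mass creates an exact Hawking pair. Neither the emission probabilities nor the probabilities of mass changes depend on the microstate. The hole has the Bekenstein-Hawking entropy, a temperature $T\propto M^{-1}$ and a sharp lifetime proportional to $M^3$. For product initial states its entanglement entropy is exactly the Page curve, and an explicit circuit recovers any initial state without error at the Page time. The information is carried by correlations between Hawking particles and small fluctuations of the mass. We extend Mathur's inequality to superpositions of masses and bound the rate at which they can release information. The model attains both bounds.
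\end{abstract}

\section{Introduction}

If each step of black hole evaporation creates the same entangled pair, the entanglement between the hole and its radiation keeps growing, and the process ends in a remnant or a mixed state \cite{hawking}. Small corrections do not help \cite{mathur}. Czech, Larjo and Rozali \cite{clr} noticed a freedom that remains: the radiation may depend on the mass, and the mass may be in a superposition. In their Rubik's cube models the infalling particles act as moves on puzzles, and the entanglement returns to zero as the puzzles are solved. These models have three shortcomings. They imitate the emission probabilities of a horizon but not the state of the pair \cite{mathurnot}. In the version with a predictable lifetime, the microstate decides when mass is lost. Finally, as their authors point out, large holes evaporate faster than small ones, and information emerges later than the Page time \cite{page}.

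Later models give up one ingredient or another. Qubit transport models can keep the pair, but what reaches the observer depends on the microstate \cite{giddings,avery,osuga}. Non-isometric codes \cite{akers}, like the earlier final state proposal \cite{hm}, rely on postselection. The island formula \cite{islands} gives the Page curve without a rule for the individual emissions. Closest to \cite{clr} is the model of Akil et al.\ \cite{akil}, where pair creation is controlled by a superposed mass. There the hole has at most two subsystems, evaporation is completed only asymptotically, and the entropy curve is found numerically.

In this note we give a model free of all three shortcomings, with no postselection. The pair is exact for every state of every macroscopic mass, and the history of the mass is statistically independent of the state. The entropy is known in closed form, and the entire quantum state can be decoded at the Page time. To our knowledge no earlier model has these properties together. The new ingredient is that the infalling particle \emph{encrypts} a few interior qubits, and the ciphertext becomes the last few digits of the mass. We also prove that the model is optimal: with the same uncertainty in the mass, no model with exact pairs can shed entanglement or release information faster.

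Section~\ref{conditions} states our requirements and derives the limits that they impose. Section~\ref{models} reaches the Final Model by way of two trial models. In Section~\ref{retrieval} we decode its radiation and compute its entropy. Section~\ref{discussion} explains which semiclassical assumption is given up.

\section{Information-free horizons, exact pairs and the entropy of the mass}
\label{conditions}

Let the interior Hilbert space be $\HH_{\rm int}=\bigoplus_n\HH_n$. Level $\HH_n$ has mass $M_n$, finite dimension $D_n$ and projector $P_n$. The masses increase with $n$, and $\HH_0$ is spanned by the evaporated state $\ket{\rm vac}$. One time step emits a burst of radiation, with particle basis $\ket\alpha$:
\begin{equation}
V=\sum_\alpha K_\alpha\otimes\ket\alpha,\qquad V^\dagger V=1 .
\end{equation}
As in \cite{clr}, `unitary' means that $V$ is an isometry. It leaves earlier radiation alone and never raises the mass. We impose three conditions.

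\begin{itemize}
\item[(H1)] \emph{Information-free counting.} The emission probabilities depend only on the mass:
\begin{equation}
K_\alpha^\dagger K_\alpha=\sum_n p(\alpha|n)P_n .
\end{equation}
\item[(H2)] \emph{Exact pairs.} For each $n$ there is a pair state $\Phi_n$ of a partner and a burst, and an isometry $W_n:\HH_n\otimes\HH_{\rm partner}\to\HH_{\rm int}$, such that
\begin{equation}
V\psi=(W_n\otimes1)(\psi\otimes\Phi_n)\qquad\text{for all }\psi\in\HH_n .
\end{equation}
We write $\sigma_n$ for the reduced state of the burst in $\Phi_n$.
\item[(H3)] \emph{Autonomous mass.} The probabilities of the new mass depend only on the old mass:
\begin{equation}
V^\dagger P_{n'}V=\sum_n r(n'|n)P_n .
\end{equation}
\end{itemize}

Condition (H1) is the information-free property of \cite{clr}. Condition (H2) is the evolution demanded in \cite{mathurnot}, with no corrections, imposed on each geometry separately. Condition (H3) says that successive measurements of the mass follow the same Markov chain for every state. When that chain is sharply peaked, this is a strong form of niceness in the sense of \cite{clr}, namely a predictable macroscopic history. Model~I of \cite{clr} satisfies only (H1). The Final Model of \cite{clr} satisfies none of the three exactly, because the chance of emitting a $q$-particle depends on how close the puzzles are to being solved.

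\paragraph{Two inequalities:} Allow the hole to start entangled with a reference system held by Charlie, the total state being pure. After $t$ steps let $S_t$ be the entropy of the interior and $I_t$ the mutual information between Charlie and the radiation. Let $w_n$ be the probabilities of the masses at that time, $L_t$ the number of them that are nonzero, and $h_t=-\sum_nw_n\ln w_n$. \emph{In any model obeying} (H2),
\begin{equation}
I_{t+1}-I_t\le h_t+\ln L_t\le2\ln L_t .
\label{infobound}
\end{equation}
\emph{If the pairs of the occupied levels are maximally entangled with Schmidt rank $q$, then also}
\begin{equation}
S_{t+1}-S_t\ge\ln q-h_t .
\label{entbound}
\end{equation}

To prove this, let $E$ denote Charlie together with the earlier radiation, and let $B$ be the new burst. Write the state as $\Psi=\sum_n\sqrt{w_n}\,\Psi_n$ with unit vectors $\Psi_n\in\HH_n\otimes\HH_E$, and compare
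\begin{equation}
\rho=V\ket\Psi\langle\Psi|V^\dagger,\qquad \tau=\sum_nw_nV\ket{\Psi_n}\langle\Psi_n|V^\dagger .
\end{equation}
The vectors $V\Psi_n$ are orthonormal, so the relative entropy $D(\rho\|\tau)=\tr\rho(\ln\rho-\ln\tau)$ equals $h_t$. Now trace out the interior. Condition (H2) gives $\tau_{BE}=\sum_nw_n\,\sigma_n\otimes\rho_{E,n}$, where $\rho_{E,n}$ is the reduced state of $\Psi_n$ and $\sum_nw_n\rho_{E,n}=\rho_E$.

Let $X$ be any operator on $B$ with $X\ge\sigma_n$ for all occupied $n$. Then $\tau_{BE}\le X\otimes\rho_E$. The logarithm is operator monotone, and relative entropy cannot increase under a partial trace \cite{lindblad}. Hence
\begin{equation}
S(E)-S(BE)-\tr\rho_B\ln X=D(\rho_{BE}\|X\otimes\rho_E)\le D(\rho_{BE}\|\tau_{BE})\le h_t .
\label{master}
\end{equation}
By purity $S(E)=S_t$ and $S(BE)=S_{t+1}$, so the choice $X=1/q$ gives (\ref{entbound}).

Next take $X=\sum_n\sigma_n$, summed over occupied levels. Then $X/L_t$ is a state, and positivity of $D(\rho_B\|X/L_t)$ gives $-\tr\rho_B\ln X\ge S(B)-\ln L_t$. Eq.~(\ref{master}) becomes $I(B\!:\!E)\le h_t+\ln L_t$. By the chain rule, $I_{t+1}-I_t$ equals $I(B\!:\!E)$ minus the mutual information of $B$ with the earlier radiation, which is nonnegative. This proves (\ref{infobound}).

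For a definite mass, (\ref{entbound}) is the familiar growth of entanglement \cite{mathur}. In general it says how much a superposition of geometries can change that conclusion. If each step creates one Bell pair, lowering the entropy by $\ln2$ per step requires at least four masses.

\paragraph{A note on two obstructions:} Condition (H1) has two consequences that guide the construction.

The first is that \emph{energy cannot be conserved exactly at every step.} If it were, a burst $\alpha$ emitted by level $n$ would determine the new level $n'$. Then $K_\alpha/\sqrt{p(\alpha|n)}$ would be an isometry from $\HH_n$ to $\HH_{n'}$. This forces $D_{n'}\ge D_n$, so the number of states could never shrink.

The second is that \emph{different masses must obey different selection rules.} Fix $n$, and let $d_\alpha$ be the total number of states in those lower levels that cannot emit $\alpha$. A hole prepared in the state $P_n/D_n$ satisfies
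\begin{equation}
{\rm Prob}(\text{any mass is lost within $t$ steps})\le\frac{t\,d}{D_n},\qquad d=\sum_\alpha p(\alpha|n)\,d_\alpha .
\label{slow}
\end{equation}
To see this, let $P_<$ project on the levels below $n$, and let $G_\alpha$ be the sum of those among them that can emit $\alpha$. By (H1), $K_\alpha$ is injective on $G_\alpha$, so $K_\alpha G_\alpha$ has codimension $d_\alpha$ in the range of $P_<$. Again by (H1), $K_\alpha\HH_n$ is orthogonal to $K_\alpha G_\alpha$. Thus $P_<K_\alpha P_n$ has rank at most $d_\alpha$ and squared norm at most $p(\alpha|n)$. The decay operator $\Gamma=\sum_\alpha P_nK_\alpha^\dagger P_<K_\alpha P_n$ therefore has trace at most $d$. Also $\sum_\alpha P_nK_\alpha P_nK_\alpha^\dagger P_n\le P_n$, so the undecayed part of the density matrix stays below $P_n/D_n$ at all times. The probability of leaving level $n$ at any given step is at most $\tr\Gamma/D_n$, which proves (\ref{slow}).

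If all nonzero masses can emit the same bursts, then $d\le1$, and the hole keeps its initial mass for a time exponential in its entropy. Giving Model~I of \cite{clr} more mass levels and a varying temperature would therefore not be enough.

\section{The models}
\label{models}

We first set up a framework in which unitarity, (H1) and (H2) are automatic. The models differ only in how the partner is absorbed.

\subsection{The strategy}

Fix integers $m\ge k\ge1$ and set $F=2^{m+k}$. Each step will create $m$ Bell pairs and remove $k$ qubits from the hole. We take an evenly spaced area spectrum, as in \cite{bm}. In Planck units,
\begin{equation}
4\pi M_n^2=\frac{k\ln2}{F}\,n,\qquad n=jF+c,\qquad0\le c<F .
\label{spectrum}
\end{equation}
We call $j$ the \emph{multiplet} and $c$ the \emph{dial}. The dial is just the last $m+k$ binary digits of the area. Level $n$ consists of a \emph{register} of $kj$ qubits, with basis states $\ket j\ket c\ket z$, $z\in\{0,1\}^{kj}$. Thus $\ln D_n$ equals the Bekenstein-Hawking entropy $4\pi M_n^2$ to within $k\ln2$.

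For $j\ge1$, level $n$ creates the pair
\begin{equation}
\Phi_n=2^{-m/2}\sum_{a\in\{0,1\}^m}\ket a_{\rm partner}\ket{n,a}_{\rm burst} .
\label{pair}
\end{equation}
The states $\ket{n,a}$ are orthonormal and have energy $\omega_n=M_n-M_{n-F}$. We call $a$ the \emph{letter} and $n$ the \emph{label}. The label supplies the selection rule required by (\ref{slow}). It tells an outside observer the mass of the emitter and nothing else.

The register and the partner together hold $kj+m$ qubits. So do a dial and the register of the next multiplet. Given any unitary $U_j$ from the former to the latter, we define
\begin{equation}
V\ket j\ket c\ket z=2^{-m/2}\sum_a\ket{j-1}\,U_j\big(\ket z\ket a\big)\otimes\ket{jF+c,\,a} .
\label{step}
\end{equation}
The levels with $j=0$ have one state each. Such a level decays to $\ket{\rm vac}$ by emitting a further orthogonal state $\ket{n,\emptyset}$ of energy $M_n$, with $\ket{0,\emptyset}$ meaning no emission. Its pair has Schmidt rank one.

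On each level, (\ref{step}) has the form (H2), and so it preserves inner products. Different levels have orthogonal images because their labels differ. Hence $V$ is an isometry. The operator $K_{n,a}$ is $2^{-m/2}$ times an isometry on $\HH_n$ and vanishes on other levels, so (H1) holds too. Note that the old dial reading leaves with the burst, and the hole keeps no copy of it.

Below we split the dial as $c=(u,v)$, with $m$ bits in $u$ and $k$ bits in $v$. Addition of bit strings modulo 2 is written $\oplus$.

\subsection{Trial models}

\subsubsection{Model~I -- Plain text}

Let $y$ be the first $k$ bits of the register and $z$ the rest. The simplest rule is
\begin{equation}
U_j\,\ket{y\,z}\ket a=\ket{a,y}_{\rm dial}\ket z .
\end{equation}

\paragraph{Strengths and weaknesses:} The model obeys (H1) and (H2), and the hole evaporates. However, the mass spells out the microstate, $k$ bits at a time. This is burning paper whose surface has been renamed `mass'. Condition (H3) is there to exclude it.

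\subsubsection{Model~II -- Teleportation}

Let $\hat y$ be $y$ padded with zeros to length $m$, and take
\begin{equation}
U_j\,\ket{y\,z}\ket a=2^{-k/2}\sum_{v\in\{0,1\}^k}(-1)^{v\cdot y}\,\ket{a\oplus\hat y,\,v}_{\rm dial}\ket z .
\label{model2}
\end{equation}
This is a layer of controlled-NOT gates followed by Hadamard gates, so it is unitary. The component of (\ref{step}) with new dial reading $(u,v)$ is
\begin{equation}
\ket{y\,z}\ \mapsto\ F^{-1/2}(-1)^{v\cdot y}\,\ket z\otimes\ket{n,\,u\oplus\hat y} .
\end{equation}
It is $F^{-1/2}$ times an isometry, so every reading has probability $1/F$ in every state. Cross terms between levels vanish because of the labels, and (H3) follows.

The rule is quantum teleportation \cite{teleport}, with the outcome of the Bell measurement written on the dial. Teleportation through Hawking pairs is the idea of \cite{hm}, where the outcome is postselected. Here every outcome is kept, and the label of the next burst delivers it. The outside observer can then apply Hadamard gates to $v$ and add $\hat y$ to $u$. This leaves him with the qubits $y$ and with both halves of $m$ Bell pairs.

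\paragraph{Strengths and weaknesses:} Model~II satisfies (H1)--(H3). But it uses up each pair at once, so a hole that starts in a product state never has more than $m\ln2$ of entanglement. There is no Page curve, and the last qubits come out only at the end.

\subsection{The Final Model}

We now let the partner do the encryption and then remain in the hole. Split the register as $x\,y\,z$, with $m$ bits in $x$ and $k$ bits in $y$. Let $\bar b$ denote the first $k$ bits of an $m$-bit string $b$. The Final Model is defined by
\begin{equation}
U_j\,\ket{x\,y\,z}\ket a=2^{-m/2}\sum_{b\in\{0,1\}^m}(-1)^{a\cdot b}\,\ket{x\oplus a,\ y\oplus\bar b}_{\rm dial}\,\ket{z\,b} .
\label{final}
\end{equation}
In the last few multiplets, where $kj<m+k$, we use (\ref{model2}) instead.

The rule adds the partner to $x$, applies Hadamard gates to the partner, and adds its first $k$ bits to $y$. Each operation is unitary. The partner serves as a one-time pad twice, in two conjugate bases, and then joins the back of the register. For $m=k=1$, one step on a register that begins with $10$ gives
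\begin{equation}
\tfrac12\Big(\ket{10}\ket{z0}+\ket{11}\ket{z1}\Big)\ket{n,0}+\tfrac12\Big(\ket{00}\ket{z0}-\ket{01}\ket{z1}\Big)\ket{n,1} ,
\end{equation}
where the first ket in each term is the dial. All four masses appear with equal weight.

\paragraph{Properties and interpretation:} Unitarity, (H1) and (H2) hold by the general argument. For (H3), the component of (\ref{step}) with new reading $(u,v)$ is
\begin{equation}
\ket{x\,y\,z}\ \mapsto\ 2^{-m}\sum_{b:\ \bar b=y\oplus v}(-1)^{(x\oplus u)\cdot b}\,\ket{z\,b}\otimes\ket{n,\,x\oplus u} .
\end{equation}
The sum has $2^{m-k}$ terms, so its squared norm is $1/F$. Different basis states have orthogonal images, since the letter fixes $x$, the string $\bar b$ fixes $y$, and $z$ is unchanged. The map is again $F^{-1/2}$ times an isometry, which proves (H3).

Start the hole at a definite level of multiplet $J$, in any state of its $N=kJ$ qubits. After $t\le J$ steps it is in multiplet $J-t$, and the successive dial readings are independent and uniformly distributed. After $J+1$ steps it is in the vacuum with certainty.

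The letters by themselves are equally featureless. Each is created as half of a Bell state, and no later operation acts on it or on Charlie. The joint state of Charlie and the first $t\le J$ letters is therefore $\rho_{\rm Charlie}\otimes(1/2^m)^{\otimes t}$, exactly as in Hawking's calculation.

The thermodynamics follows from (\ref{spectrum}), which gives
\begin{equation}
\omega_n=k\ln2\cdot\frac1{8\pi\bar M},\qquad\bar M=\tfrac12(M_n+M_{n-F}) .
\end{equation}
This is the first law with $T=1/8\pi\bar M$. As usual, let a step last a time $\kappa M$, with $\kappa$ a constant. The rate of mass loss is then proportional to $M^{-2}$. Summing over $j$, the lifetime in every branch is
\begin{equation}
\frac{8\pi\kappa}{3k\ln2}\,M^3\,\big(1+O(1/J)\big),
\end{equation}
where $M$ is the initial mass.

Energy cannot be conserved exactly, but the errors do not accumulate. Put $\mu_j=M_{jF}$. Since $M_n$ is concave in $n$, every level of multiplet $j\ge1$ has $\mu_{j+1}-\mu_j\le\omega_n\le\mu_j-\mu_{j-1}$. When the hole reaches multiplet $j$, the radiated energy therefore lies between $\mu_{J+1}-\mu_{j+1}$ and $\mu_J-\mu_j$. The mass lost lies between $\mu_J-\mu_{j+1}$ and $\mu_{J+1}-\mu_j$. Hence in every branch
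\begin{equation}
|\text{energy radiated}-\text{mass lost}|\le\mu_{j+1}-\mu_j .
\end{equation}
For $j\ge1$ the right side is at most the energy of the next burst. It also bounds the spread of the mass.

The restriction $k\le m$ cannot be removed. Under (H2) and (H3), if $r(n'|n)>0$, then $P_{n'}VP_n$ is a multiple of an isometry from $\HH_n$ into $\HH_{n'}\otimes{\rm supp}\,\sigma_n$. So $D_n\le2^mD_{n'}$, which is the generalized second law for a single step.

\paragraph{A note on other pair states:} Conditions (H1)--(H3) can also be met with pairs that are not maximally entangled. Suppose the desired burst state is a finite mixture $\sigma=\sum_i\lambda_i\pi_i$, where $\pi_i$ is maximally mixed on a subspace of dimension $2^{m_i}\ge2$. Every state of finite rank with eigenvalues at most $1/2$ has this form, because each vertex of the polytope of such spectra has two entries equal to $1/2$. This covers a truncated thermal state with arbitrary greybody factors, once a burst contains enough modes.

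Let $\Omega_i$ be a maximally entangled purification of $\pi_i$. Then $\sum_i\sqrt{\lambda_i}\,\ket i\,\Omega_i$ purifies $\sigma$, so an isometry on the partner alone brings the pair to this form (compare \cite{nielsen}). Take one multiplet for each register length, and choose integers $1\le k_i\le m_i$. Write $i$ on an enlarged dial, and absorb the partner of $\Omega_i$ by the rule above with parameters $(m_i,k_i)$, lowering $k_i$ if the register is shorter than that. Bursts carry labels as before. Each reading with index $i$ then has probability $\lambda_i2^{-m_i-k_i}$ in every state. Thus (H1)--(H3) hold, and the hole is gone after at most $N+1$ steps. The energy estimate above and the results of the next section are claimed only for the pair (\ref{pair}).

\paragraph{A note on removing the label:} One can even use the same pair for every level with $j\ge1$. Choose $F\le4^m$ distinct Pauli strings $Q_c$ on the partner. In (\ref{step}), omit the label and replace $U_j(\ket z\ket a)$ by $U_j(\ket z\,Q_c\ket a)$. The Bell states twisted by the $Q_c$ are orthonormal, as in dense coding \cite{dense}, and different multiplets have orthogonal images. So the evolution is still unitary, (H2) holds, and the hole disappears in $J+1$ steps. The price, required by (\ref{slow}), is that (H1) then holds only on states of definite mass.

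\section{Information retrieval}
\label{retrieval}

Following \cite{hp,clr}, we ask when Bob, who collects the radiation, can take over the hole's entanglement with Charlie. We return to the Final Model and assume $N\ge2(m+k)$.

The letter of step $s$ reaches Bob at once. The dial reading produced in that step reaches him at step $s+1$, in the next label. No later evolution acts on either, so he may process them as follows. According to (\ref{step}) and (\ref{final}), the step sends $\ket{x\,y\,z}$ to
\begin{equation}
2^{-m}\sum_{a,b}(-1)^{a\cdot b}\,\ket{x\oplus a,\ y\oplus\bar b}_{\rm dial}\,\ket{z\,b}_{\rm register}\,\ket a_{\rm letter} .
\end{equation}
Bob adds the letter to the first part of the dial, which turns it into $x$. He applies Hadamard gates to the letter, which turns $2^{-m/2}\sum_a(-1)^{a\cdot b}\ket a$ into $\ket b$. Finally he adds the first $k$ bits of the letter to the second part of the dial. The result is
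\begin{equation}
\ket{x,y}_{\rm dial}\otimes2^{-m/2}\sum_b\ket{z\,b}_{\rm register}\,\ket b_{\rm letter} .
\label{decoded}
\end{equation}
By linearity this holds for all superpositions. A decoded step thus hands Bob the first $m+k$ qubits of the register, and appends $m$ qubits that are maximally entangled with him.\footnote{For $m=k=1$ the decoded step is the third model of \cite{giddings}, where the two qubits are emitted openly. The device of running teleportation coherently, so that entanglement is left over, is due to Harrow \cite{harrow}.}

After $t$ steps Bob can decode $t-1$ of them. He therefore holds the whole initial state, including its entanglement with Charlie, at
\begin{equation}
t_*=1+\Big\lceil\frac N{m+k}\Big\rceil .
\label{tstar}
\end{equation}
The recovery has no error and uses $O(N)$ gates. All the steps he decodes obey (\ref{final}), because each starts from a register longer than $N-kN/(m+k)\ge N/2\ge m+k$.

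We can now compute the entropy for $1\le t\le J$. The interior after step $t$ is a unitary image of the previous register and the new partner. So $S_t$ is $m\ln2$ plus the entropy of the register after $t-1$ steps, which Bob's decoding does not affect. Put $\ell=(m+k)(t-1)$.

If $\ell\le N$, that register consists of the last $N-\ell$ original qubits and $m(t-1)$ halves of Bell pairs. If $\ell\ge N$, all the original qubits have left and the register is maximally mixed. Later steps of either kind preserve this, since they only remove qubits and append halves of Bell pairs. Therefore, for every initial state,
\begin{equation}
S_t=\begin{cases}mt\ln2+S(\rho_{>\ell}),&\ell\le N,\\[1mm] S_{\rm BH}(t)\equiv(N-kt+m+k)\ln2,&\ell\ge N,\end{cases}
\label{entropy}
\end{equation}
and $S_{J+1}=0$. Here $\rho_{>\ell}$ is the initial state of the last $N-\ell$ qubits. The quantity $S_{\rm BH}(t)$ is the logarithm of the number of states in the current multiplet, and it equals $4\pi M^2$ to within $(m+k)\ln2$. For a pure product state, (\ref{entropy}) reads
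\begin{equation}
S_t=\min\{\,mt\ln2,\ S_{\rm BH}(t)\,\} .
\end{equation}
This is the Page curve: the entropy follows Hawking's result until it meets the Bekenstein-Hawking entropy, and follows the latter from then on. The two meet at the Page time $t_P=1+N/(m+k)$, and $t_*=\lceil t_P\rceil$. Other initial states add the term $S(\rho_{>\ell})$ before $t_P$ and change nothing after it.

The ratio $m/k$ can be fitted to the irreversibility of real evaporation, which is about $1.48$ for photons and gravitons \cite{page2013}. With $m=3$, $k=2$ and large $N$, the Page time comes when $3/5$ of the area remains, at a fraction $1-(3/5)^{3/2}\approx0.535$ of the lifetime.

\paragraph{Optimality:} In the Final Model $L_t=F$ and $h_t=(m+k)\ln2$ for $1\le t\le J$. After the Page time each step changes the entropy by
\begin{equation}
-k\ln2=\ln2^m-h_t ,
\end{equation}
so (\ref{entbound}) is an equality. In particular, the four masses that are necessary for $m=k=1$ are also sufficient.

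Now take any model obeying (H2), with any pair states, that starts at a definite mass and never occupies more than $F$ levels at once. Let $N$ of its qubits be maximally entangled with Charlie. Then (\ref{infobound}) gives $I_1=0$ and $I_t\le2(t-1)\ln F$. Perfect recovery needs $I_t=2N\ln2$, and hence $t\ge t_*$. No such model returns the state even one step earlier than ours.

\section{Discussion}
\label{discussion}

The proposal of \cite{clr} was that information can leave a black hole through a superposition of evaporation histories. We have shown that it can do so while each history has exact Hawking pairs, the right thermodynamics and a probability that does not depend on the microstate. The superposition need not be macroscopic. A spread in mass of less than one burst is enough, and eqs.~(\ref{infobound}) and (\ref{entbound}) say how many levels it must contain.

Several earlier ideas are related to this one. That smoothness might hold branch by branch while unitarity holds globally was argued in \cite{hsu,bao}, and \cite{bao} also estimates the entropy available from branching. A measurement of soft hair plays a similar role in \cite{pv}. In \cite{cjc} the angular momentum of a hole is used to teleport out a single qubit. Braunstein, Sommers and \.Zyczkowski \cite{bsz} described an evaporating hole as a quantum one-time pad, with shares held by the interior, its neighborhood and the radiation. What we add is an exact dynamics obeying (H1)--(H3), together with matching bounds.

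The model does not contradict the theorem of \cite{mathur} or the firewall argument \cite{amps}. The theorem assumes that the interior evolves by a single isometry. Our $W_n$ are isometries on each level, but their ranges overlap, because the hole forgets its previous dial reading. This is an order one departure from local evolution, and through it information does cross the horizon. It cannot be seen in the letters alone or in the history of the mass alone. It appears in the correlation of a letter with the following label, and in interference between labels. Because of the latter, there is also no conflict with the no-hiding theorem \cite{nohiding}.

The least realistic feature is the label. The bursts of adjacent levels are too close in energy to be told apart within one step, so the label must be regarded as an additional quantum number. It carries entropy that is absent from Hawking's calculation, and this extra capacity is what allows the whole state to be out by $t_P$. Eq.~(\ref{slow}) shows that some selection rule of this kind is unavoidable if (H1) is exact and the lifetime is not exponentially long. We have not derived such a rule from gravity, and whether gravity provides one remains open.

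\begin{thebibliography}{99}
\bibitem{hawking} S.~W.~Hawking, ``Breakdown of predictability in gravitational collapse,'' Phys.\ Rev.\ D {\bf 14} (1976) 2460.
\bibitem{mathur} S.~D.~Mathur, ``The information paradox: a pedagogical introduction,'' arXiv:0909.1038.
\bibitem{clr} B.~Czech, K.~Larjo and M.~Rozali, ``Black holes as Rubik's cubes,'' arXiv:1106.5229.
\bibitem{mathurnot} S.~D.~Mathur, ``What the information paradox is not,'' arXiv:1108.0302.
\bibitem{page} D.~N.~Page, ``Information in black hole radiation,'' hep-th/9306083.
\bibitem{giddings} S.~B.~Giddings, ``Models for unitary black hole disintegration,'' arXiv:1108.2015.
\bibitem{avery} S.~G.~Avery, ``Qubit models of black hole evaporation,'' arXiv:1109.2911.
\bibitem{osuga} K.~Osuga and D.~N.~Page, ``Qubit transport model for unitary black hole evaporation without firewalls,'' arXiv:1607.04642.
\bibitem{akers} C.~Akers, N.~Engelhardt, D.~Harlow, G.~Penington and S.~Vardhan, ``The black hole interior from non-isometric codes and complexity,'' arXiv:2207.06536.
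\bibitem{hm} G.~T.~Horowitz and J.~Maldacena, ``The black hole final state,'' hep-th/0310281.
\bibitem{islands} G.~Penington, arXiv:1905.08255; A.~Almheiri, N.~Engelhardt, D.~Marolf and H.~Maxfield, arXiv:1905.08762.
\bibitem{akil} A.~Akil, L.~Giannelli, L.~Modesto, O.~Dahlsten, G.~Chiribella and \v{C}.~Brukner, ``A quantum superposition of black hole evaporation histories: recovering unitarity,'' arXiv:2507.17031.
\bibitem{lindblad} G.~Lindblad, ``Completely positive maps and entropy inequalities,'' Commun.\ Math.\ Phys.\ {\bf 40} (1975) 147.
\bibitem{bm} J.~D.~Bekenstein and V.~F.~Mukhanov, ``Spectroscopy of the quantum black hole,'' gr-qc/9505012.
\bibitem{teleport} C.~H.~Bennett, G.~Brassard, C.~Cr\'epeau, R.~Jozsa, A.~Peres and W.~K.~Wootters, Phys.\ Rev.\ Lett.\ {\bf 70} (1993) 1895.
\bibitem{nielsen} M.~A.~Nielsen, ``Conditions for a class of entanglement transformations,'' Phys.\ Rev.\ Lett.\ {\bf 83} (1999) 436.
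\bibitem{dense} C.~H.~Bennett and S.~J.~Wiesner, Phys.\ Rev.\ Lett.\ {\bf 69} (1992) 2881.
\bibitem{hp} P.~Hayden and J.~Preskill, ``Black holes as mirrors: quantum information in random subsystems,'' arXiv:0708.4025.
\bibitem{harrow} A.~W.~Harrow, ``Coherent communication of classical messages,'' Phys.\ Rev.\ Lett.\ {\bf 92} (2004) 097902.
\bibitem{page2013} D.~N.~Page, ``Time dependence of Hawking radiation entropy,'' arXiv:1301.4995.
\bibitem{hsu} S.~D.~H.~Hsu, ``Macroscopic superpositions and black hole unitarity,'' arXiv:1302.0451.
\bibitem{bao} N.~Bao, S.~M.~Carroll, A.~Chatwin-Davies, J.~Pollack and G.~N.~Remmen, ``Branches of the black hole wave function need not contain firewalls,'' arXiv:1712.04955.
\bibitem{pv} S.~Pasterski and H.~Verlinde, ``HPS meets AMPS: how soft hair dissolves the firewall,'' arXiv:2012.03850.
\bibitem{cjc} A.~Chatwin-Davies, A.~S.~Jermyn and S.~M.~Carroll, ``How to recover a qubit that has fallen into a black hole,'' arXiv:1507.03592.
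\bibitem{bsz} S.~L.~Braunstein, H.-J.~Sommers and K.~\.Zyczkowski, ``Entangled black holes as ciphers of hidden information,'' arXiv:0907.0739.
\bibitem{amps} A.~Almheiri, D.~Marolf, J.~Polchinski and J.~Sully, ``Black holes: complementarity or firewalls?,'' arXiv:1207.3123.
\bibitem{nohiding} S.~L.~Braunstein and A.~K.~Pati, ``Quantum information cannot be completely hidden in correlations: implications for the black-hole information paradox,'' gr-qc/0603046.
\end{thebibliography}

\end{document}
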